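\documentclass[12pt]{article}
\title{T-minimal theories without uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ac}{\operatorname{ac}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\rra}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

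\begin{document}
\maketitle

\begin{abstract}
By a theorem of Johnson, every t-minimal theory has a dimension theory.
Generic continuity and cell decomposition have needed more, such as a
definable uniformity. We show that when algebraic closure has the
exchange property, every t-minimal topology has a canonical definable
coarsening for which both theorems hold.

We also extend Johnson's results on space-filling functions and
frontiers from visceral theories to all t-minimal theories with NIP,
exchange, or generic continuity, and show that the optimal bound on his
frontier rank in $n$ variables is $2^n-1$. Finally, we construct a
t-minimal theory in which no choice of topology gives generic
continuity, and in which dimension differs from naive topological
dimension although there are no space-filling functions.
\end{abstract}

\section{Introduction}
Fix a complete theory $T$ with monster model $\Mm$. Call a definable
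Hausdorff topology on $\Mm$ \emph{t-minimal} if
\begin{quote}
a definable subset of $\Mm^1$ has non-empty interior exactly when it is
infinite.
\end{quote}
A theory with such a topology is \emph{t-minimal} \cite{mathews}. It is
\emph{visceral} \cite{DG} if the topology comes from a definable
uniformity. Dense weakly o-minimal and C-minimal theories are t-minimal,
as are henselian valued fields of characteristic $0$.

Johnson \cite{J} constructed a dimension $\dim(-)$ on the definable sets
of any t-minimal theory. Extending \cite{SW,DG}, he also proved generic
continuity, cell decomposition, and finer results on dimension and
frontiers, but only for visceral theories. Some restriction is needed:
in a real closed field with the Sorgenfrey topology, $x\mapsto -x$ is
nowhere continuous \cite[Remark~1.16]{J}.

There have been two advances since. Castle and Hasson \cite{CH} derived
generic continuity from the \emph{independent neighborhood property}, a
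condition on the topology which holds in visceral, weakly o-minimal, and
C-minimal theories. Johnson \cite{J2} showed that a t-minimal expansion
of a field becomes visceral after a change of topology. One might then
hope that every t-minimal theory is tame once its topology is chosen
correctly. We show the following.
\begin{enumerate}
\item This is true for all theories with the exchange property, and the
  correct topology is essentially unique.
\item The results on dimension and frontiers need no change of topology,
  and hold much more widely, for example in every NIP t-minimal theory.
\item For arbitrary t-minimal theories the hope is false.
\end{enumerate}

\subsection{Statement of results}
We use the following notions from \cite{SW,J,CH}. A
\emph{correspondence} $f:X\rra Y$ assigns to each $x\in X$ a subset of
$Y$ of a fixed finite size $k\ge1$. It is \emph{continuous} at $x$ if,
given neighborhoods of the $k$ points of $f(x)$, the set $f(x')$ meets
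each of them for all $x'$ near $x$. A \emph{cell} is, up to permuting
coordinates, the graph of a continuous definable correspondence on a
non-empty open subset of some $\Mm^d$.

\begin{definition}
A t-minimal topology is \emph{nice} if every definable correspondence on
an open set $U\subseteq\Mm^n$ is continuous off a definable set of
dimension less than $n$. It has the \emph{independent neighborhood
property} (INP) if for every tuple $a$, small set $A$, and neighborhood
$U$ of $a$, there are $t$ and an $At$-definable neighborhood
$V\subseteq U$ of $a$ with $\dim(a/At)=\dim(a/A)$.
\end{definition}

\begin{theorem}[{see Section~\ref{sec:can}}]\label{thmA}
Let $\tau$ be a t-minimal topology, and suppose that $\acl$ has the
exchange property. There is a t-minimal topology $\tau^*\subseteq\tau$,
definable over the same parameters as $\tau$, with the following
properties.
\begin{enumerate}
\item $\tau^*$ has INP and is nice.
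\item With respect to $\tau^*$, every definable set $X$ is a finite
  disjoint union of cells. The cells can be chosen so that a given
  definable correspondence on $X$ is continuous on each.
\item Let $\sigma$ be any t-minimal topology. At all but finitely many
  points, every $\tau^*$-neighborhood is a $\sigma$-neighborhood. If
  $\sigma$ has INP, the converse holds too.
\end{enumerate}
\end{theorem}
For the Sorgenfrey topology, $\tau^*$ is the order topology away from
finitely many points. By part (1), the results of \cite{CH} can be
applied in every t-minimal theory with exchange.

Recall that $T$ has \emph{no space-filling functions} (NSFF) if no
definable function from a subset of $\Mm^n$ to $\Mm^m$, with $n<m$, has
an image with non-empty interior. The \emph{naive dimension} $d_t(X)$ is
the largest $k$ such that some coordinate projection of $X$ to $\Mm^k$
has non-empty interior. The \emph{frontier} of $X$ is
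$\partial X=\overline X\setminus X$. The \emph{frontier rank} $d(X)$ is
the supremum of those $r$ for which there are non-empty definable sets
$Y_0,\ldots,Y_r$ with $Y_0\subseteq X$ and
$Y_{i+1}\subseteq\partial Y_i$.

\begin{theorem}[{see Sections~\ref{sec:sp} and \ref{sec:dim}}]\label{thmB}
Let $T$ be t-minimal, and assume one of the following:
\begin{itemize}
\item some t-minimal topology is nice (for example, $T$ is visceral);
\item some t-minimal topology has a definable basis of finite
  VC-dimension (for example, $T$ has NIP);
\item $T$ has the exchange property.
\end{itemize}
Then the following hold for \emph{every} t-minimal topology and every
non-empty definable $X\subseteq\Mm^n$.
\begin{enumerate}
\item If $T$ has NSFF, then $\dim X=d_t(X)$,
  $\dim\partial X\le\dim X$, and $\dim f(X)\le\dim X$ for every
  definable function $f$.
\item $\dim X\ge k$ if and only if some non-empty open definable subset
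  of $\Mm^k$ injects definably into $X$.
\item $d(X)\le 2^n-1$.
\item $X$ is a Boolean combination of closed definable sets. The dense
  definable subsets of $X$ form a filter, closed under taking relative
  interiors.
\item If $T$ has the exchange property, then $\dim\partial X<\dim X$.
\end{enumerate}
\end{theorem}
This removes viscerality, under any of the three hypotheses, from
Theorems 1.7(13), 1.9(1), 1.10(1,2), and 1.15(1,2) of \cite{J}. Whether
part (1) holds for nice theories was left open in
\cite[Remark~4.22]{J}. Part (3) is an improvement even for visceral
theories, where the bound in the proof of \cite[Proposition~4.11]{J} is
$\lfloor e\cdot n!\rfloor-1$. The new bound is best possible.

\begin{theorem}[{see Section~\ref{sec:sharp}}]\label{thmC}
For every $n\ge1$ there is a visceral theory with $d(\Mm^n)=2^n-1$.
\end{theorem}

Johnson \cite[Theorem~1.7]{J2} showed that a definable abelian group $G$
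in a t-minimal theory has a unique definable group topology in which a
definable set has non-empty interior exactly when it has dimension
$\dim G$. He left open whether this \emph{canonical group topology} is
Hausdorff. It is Hausdorff under the hypotheses of Theorem~\ref{thmB}
(Corollary~\ref{groups}). Our last theorem shows that it need not be in
general, and that the hypotheses of Theorems~\ref{thmA} and \ref{thmB}
cannot simply be dropped.

\begin{theorem}[{see Section~\ref{sec:cover}}]\label{thmD}
For every $r\ge2$ there is an $\aleph_0$-categorical t-minimal theory
with the following properties.
\begin{enumerate}
\item No t-minimal topology is nice or admits cell decomposition.
\item NSFF holds, but some definable $D$ has $\dim D=1$ and
  $d_t(D)\ge r$.
\item There are non-empty definable $X,Y\subseteq\Mm^2$ with
  $X\subseteq\partial Y$ and $Y\subseteq\partial X$. Thus parts (3) and
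  (4) of Theorem~\ref{thmB} fail.
\item The canonical group topology of some definable abelian group is
  not Hausdorff.
\end{enumerate}
\end{theorem}

We have not been able to settle the following intermediate case.
\begin{question}
Does every NIP t-minimal theory have a nice topology?
\end{question}
Section~\ref{sec:tree} shows that such a theory need not have a topology
with INP.

\subsection{Notation and conventions}
Parameter sets $A,B,C$ are small subsets of $\Mm$, and ``definable''
allows parameters. We fix a t-minimal topology $\tau$ and, naming
constants, a $0$-definable basis $\{O_t\}$ of non-empty open sets,
indexed by tuples $t$ of some length $\ell$. If $S$ is a set of
coordinates, $\pi_S$ is the projection onto them, and $a_S=\pi_S(a)$.

A tuple is \emph{independent} over $A$ if no coordinate is algebraic over
$A$ and the other coordinates. A \emph{basis} of $a$ over $A$ is a
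minimal subtuple $b$ with $a\in\acl(Ab)$. A \emph{grid} in $\Mm^n$ is a
product of $n$ countably infinite sets, and a type-definable set is
\emph{broad} if it contains a grid.

\subsection{Outline}
Section~\ref{sec:sp} introduces a topology-free \emph{separation
property} and derives it from each hypothesis of Theorem~\ref{thmB}.
Section~\ref{sec:dim} derives the conclusions of that theorem from the
separation property. Section~\ref{sec:can} constructs $\tau^*$, and
Section~\ref{sec:cx} contains the counterexamples.

\subsection{A comment on earlier work}
Everything rests on the dimension theory of \cite[\S2]{J}, which we quote
in Fact~\ref{dimfacts}. Several of our arguments also have ancestors in
that paper. The nested neighborhoods in Lemma~\ref{approach} imitate the
proof of its Proposition~2.19. The consequences drawn in
Theorem~\ref{nsff}, and the passage from niceness to cells, follow its
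\S\S3.3--4.1. Section~\ref{sec:sharp} iterates its example with an
angular component. That INP implies generic continuity is due to Castle
and Hasson \cite{CH}. Proposition~\ref{vc} adapts the standard proof
that, under NIP, an invariant type is determined by its Morley sequence
\cite[Chapter~2]{Simon}. For constructibility in a different setting,
focused on definable uniformities and NTP$_2$, see \cite{AG}.

\section{The separation property}\label{sec:sp}

\subsection{Independent tuples}
\begin{fact}[{\cite[\S2]{J}}]\label{dimfacts}
\leavevmode
\begin{enumerate}
\item A definable subset of $\Mm^n$ is broad if and only if it has
  non-empty interior. If it is not broad, neither is its closure.
\item A set type-definable over $A$ is broad if and only if it contains a
  tuple independent over $A$.
\item All bases of $a$ over $A$ are independent over $A$ and have the
  same length, written $\dim(a/A)$. Tuples interalgebraic over $A$ have
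  the same dimension. An $n$-tuple has dimension $n$ if and only if it
  is independent.
\item If $X$ is $A$-definable, then $\dim X:=\max_{a\in X}\dim(a/A)$ does
  not depend on $A$. Dimension is definable in families and is preserved
  by finite-to-one definable surjections.
\item A definable set of dimension $k$ is a finite disjoint union of
  definable sets, each having a finite-to-one coordinate projection to
  $\Mm^k$.
\end{enumerate}
\end{fact}
See Propositions 2.7, 2.15, 2.31 and 2.36, Fact 2.4, Corollary 2.10,
Theorems 2.37 and 2.51, and Lemma 2.49 of \cite{J}.

\begin{remark}\label{open}
If $a$ is independent over $A$, then every $A$-definable set $X\ni a$ is
a neighborhood of $a$. Indeed, $X$ minus its interior is $A$-definable
and not broad. By saturation, a small intersection of neighborhoods of a
point is a neighborhood. Hence the realizations of $\tp(a/A)$ form an
open set.
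\end{remark}

\begin{lemma}\label{move}
Let $a,b$ be tuples and $\psi(x,z,y)$ a formula over $A$. Suppose that for
some $t$ the set
\[
\{x:\text{there is $z$ with } xz\equiv_A ab \text{ and }\psi(x,z,t)\}
\]
is broad. Then there is $t'$ such that $\psi(a,b,t')$ holds and $a$ is
independent over $At'$.
\end{lemma}
\begin{proof}
The set is type-definable over $At$, so it contains some $x$ independent
over $At$. Take a witness $z$, and apply an automorphism over $A$ sending
$xz$ to $ab$.
\end{proof}

\subsection{Separating two elements}
\begin{definition}
$T$ has the \emph{separation property} (SP) if the following holds.
Whenever distinct elements $c,c'\notin\acl(A)$ are interalgebraic over
$A$, there is $B\supseteq A$ with $c\notin\acl(B)$ and
$c\not\equiv_B c'$.
\end{definition}
The definition does not mention the topology. It is also unaffected by
naming a small set $A_0$ of constants, because we may move $cc'$ over $A$
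so that $c\notin\acl(AA_0)$. We now strengthen it in two steps.

\begin{lemma}\label{sp1}
Assume SP. If $c\notin\acl(A)$ and $c'\ne c$ is any element, there is
$B\supseteq A$ with $c\notin\acl(B)$ and $c\not\equiv_B c'$.
\end{lemma}
\begin{proof}
Suppose there is no such $B$. Trying $B=A$ and $B=Ac'$ shows that
$c\equiv_A c'$ and $c\in\acl(Ac')$. Then SP gives $c'\notin\acl(Ac)$.

Choose $c_0,c_1,\ldots$ with $c_ic_{i+1}\equiv_A cc'$ for all $i$. If
$i<j$, then $c_j\notin\acl(Ac_i)$, since otherwise
$c_{i+1}\in\acl(Ac_j)\subseteq\acl(Ac_i)$. In particular the $c_i$ are
distinct. Our assumption, applied to the pair $c_jc_{j+1}$ with
$B=Ac_i$, gives $c_j\equiv_{Ac_i}c_{j+1}$. By induction,
$c_ic_j\equiv_A cc'$ for all $i<j$. So $\tp(c/Ac')$ has at least $j$
realizations for every $j$, contradicting $c\in\acl(Ac')$.
\end{proof}

\begin{proposition}\label{sp2}
Assume SP. Let $a\in\Mm^n$ be independent over $A$, let $c\in\acl(Aa)$,
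and let $c'\neq c$ be any element. Then there is $B\supseteq A$ such that
$a$ is independent over $B$ and $c\not\equiv_B c'$.
\end{proposition}
\begin{proof}
If $a$ is independent over $Ac$, take $B=Ac$. Otherwise $a$ is
interalgebraic over $A$ with $(c,a_0)$, where $a_0$ is obtained by
deleting one coordinate of $a$. By Fact~\ref{dimfacts}(3), these two
$n$-tuples are independent over the same sets $B\supseteq A$. So we may
assume $a=(c,a_0)$.

Let $R$ be the set of realizations of $\tp(c,a_0,c'/A)$. By
Remark~\ref{open} there are a basic open $U$ and a grid
$G\subseteq\Mm^{n-1}$ such that every point of $U\times G$ realizes
$\tp(a/A)$. Say that a basic open $W\subseteq U$ \emph{works for}
$v\in G$ if
\[
\text{for every $x\in W$ there is $y\notin W$ with $(x,v,y)\in R$.}
\]
This property passes to smaller basic open sets.

We claim that every basic open $W\subseteq U$ has a basic open subset
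which works for a given $v$. Let $A'$ contain $A$, $v$, and parameters
for $W$. Choose $x\in W\setminus\acl(A')$ and $y$ with $(x,v,y)\in R$.
Then $y\ne x$, so Lemma~\ref{sp1} gives $B\supseteq A'$ with
$x\notin\acl(B)$ and $x\not\equiv_B y$. Let $W'$ be a basic open set of
realizations of $\tp(x/B)$; note that $W'\subseteq W$. For each
$x^*\in W'$ there is $y^*$ with $x^*y^*\equiv_B xy$. Then
$(x^*,v,y^*)\in R$ and $y^*\notin W'$. This proves the claim.

Applying the claim repeatedly, we find a basic open set which works for
any given finite subset of $G$. By saturation, ``$O_t$ works for $v$'' is
a type-definable condition on $t$. So a single $O_t$ works for every
$v\in G$. As $O_t\times G$ is broad, Lemma~\ref{move} gives $t'$ such
that $c\in O_{t'}$, $c'\notin O_{t'}$, and $a$ is independent over $At'$.
Take $B=At'$.
\end{proof}

\subsection{Theories with the separation property}
In the next three propositions, $c,c'\notin\acl(A)$ are distinct elements
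interalgebraic over $A$, and $U\ni c$ and $U'\ni c'$ are disjoint basic
open sets.

\begin{proposition}\label{nicesp}
If $\tau$ is nice, then $T$ has SP.
\end{proposition}
\begin{proof}
Let $\phi(c,y)$ isolate $\tp(c'/Ac)$. By Remark~\ref{open}, $\phi$
defines a correspondence $f$ on an $A$-definable open set containing
$c$. Its points of discontinuity form a finite $A$-definable set, so $f$
is continuous at $c$. Shrink $U$ so that every $x\in U$ realizes
$\tp(c/A)$ and has some $y\in f(x)\cap U'$. Then $xy\equiv_A cc'$ and
$y\notin U$. Lemma~\ref{move} gives $t$ with $c\in O_t$, $c'\notin O_t$,
and $c\notin\acl(At)$.
\end{proof}

\begin{proposition}\label{exsp}
If $T$ has the exchange property, then $T$ has SP.
\end{proposition}
\begin{proof}
Let $s$ be a tuple defining $U$ and $U'$, let $s_0$ be a basis of $s$
over $Ac$, and let $C=As_0$. By exchange, $c\notin\acl(C)$. Moreover $U$
and $U'$ are definable over $\acl(Cc)=\acl(Cc')$.

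Choose $y\notin\acl(Cc)$ lying in every $\acl(Cc)$-definable neighborhood
of $c$. By exchange, $c\notin\acl(Cy)$. If $c\equiv_{Cy}c'$, then $y$
also lies in every $\acl(Cc')$-definable neighborhood of $c'$. Then
$y\in U\cap U'$, which is absurd. So $B=Cy$ is as required.
\end{proof}

For the last case we need points close to $c$ which do not determine $c$.

\begin{lemma}\label{approach}
If $c\notin\acl(B)$, there is an element $y$ such that $c\notin\acl(By)$
and every neighborhood of $c$ contains a realization of $\tp(y/Bc)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of formulas $\phi(x,y)$ over $B$ for which the sets
$\phi(\Mm,b)$ have bounded finite size. It is closed under disjunction,
and $c\in\acl(Bb)$ if and only if $\phi(c,b)$ holds for some
$\phi\in\Phi$.

Suppose some $\phi\in\Phi$ has $\phi(c,y)$ true for all $y$ near $c$. The
set of $x$ such that $\phi(x,y)$ holds for all $y$ near $x$ is
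$B$-definable and contains $c$. So it contains a non-empty open set
$W_0$. Choose distinct points $x_1,x_2,\ldots$ and open sets
$W_0\supseteq W_1\supseteq\cdots$ with
$x_i\in W_i\subseteq\phi(x_i,\Mm)$. For $b\in W_j$, the set
$\phi(\Mm,b)$ has at least $j$ elements. This contradicts $\phi\in\Phi$.

Hence the basic neighborhoods of $c$ and the formulas $\neg\phi(c,y)$,
$\phi\in\Phi$, extend to a complete type over $\Mm$. Let $y$ realize its
restriction to $Bc$.
\end{proof}

\begin{proposition}\label{vc}
If the family $\{O_t\}$ has finite VC-dimension, then $T$ has SP.
\end{proposition}
\begin{proof}
Suppose that $A,c,c'$ witness a failure of SP, so that
\[
c\notin\acl(Az)\implies cz\equiv_A c'z\qquad\text{for every tuple $z$.}
\tag{$\ast$}
\]
Choose $y_1,\ldots,y_N$ successively by Lemma~\ref{approach}, using
$B=Ay_{<i}$ for $y_i$. We show that $\{O_t\}$ shatters them.

Given $I\subseteq\{1,\ldots,N\}$, we construct $z_1,\ldots,z_N$ with
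$cz_{\le i}\equiv_A cy_{\le i}$ for all $i$, such that $z_i\in U$ for
$i\in I$ and $z_i\in U'$ for $i\notin I$. Suppose $z_{<i}$ has been
chosen. Let $d=c$ if $i\in I$, and $d=c'$ otherwise. By ($\ast$),
$dz_{<i}\equiv_A cy_{<i}$. By the choice of $y_i$, there is $z_i$ in the
required neighborhood of $d$ with $dz_{\le i}\equiv_A cy_{\le i}$. Then
$d\notin\acl(Az_{\le i})$, and so $c\notin\acl(Az_{\le i})$ by
interalgebraicity. A second use of ($\ast$) gives
$cz_{\le i}\equiv_A cy_{\le i}$.

An automorphism sending each $z_i$ to $y_i$ sends $U$ to a basic open set
containing exactly the $y_i$ with $i\in I$. As $N$ was arbitrary, the
VC-dimension is infinite.
\end{proof}

\section{Dimension and frontiers}\label{sec:dim}
Throughout this section, \textbf{assume that $T$ has SP}. The topology
$\tau$ is an arbitrary t-minimal topology. By
Propositions~\ref{nicesp}, \ref{exsp}, and \ref{vc}, the results below
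prove Theorem~\ref{thmB}.

\subsection{Correspondences and functions}
\begin{lemma}\label{sections}
Let $a$ be independent over $A$, and let $b$ be a tuple.
\begin{enumerate}
\item If $b\in\acl(Aa)$, there is $B\supseteq A$ such that $a$ is
  independent over $B$ and $b\in\dcl(Ba)$.
\item If $a\in\acl(Ab)$, there is $B\supseteq A$ such that $a$ is
  independent over $B$ and $a\in\dcl(Bb)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), each of the finitely many conjugates $b'\ne b$ of $b$ over $Aa$
differs from $b$ in some coordinate. Apply Proposition~\ref{sp2} to these
pairs of coordinates, one after another. We obtain $B$ over which $a$ is
independent and $b\not\equiv_B b'$ for every such $b'$. For (2), do the
same with the conjugates of $a$ over $Ab$.
\end{proof}

\begin{theorem}\label{nsff}
Assume NSFF. If $b\in\acl(Aa)$, then $\dim(b/A)\le\dim(a/A)$.
Consequently, Theorem~\ref{thmB}(1) holds.
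\end{theorem}
\begin{proof}
Passing to bases, we may assume that $a\in\Mm^n$ and $b\in\Mm^m$ are each
independent over $A$. By Lemma~\ref{sections}(2), with the roles of $a$
and $b$ exchanged, there is $B$ such that $b$ is independent over $B$ and
$b\in\dcl(Ba)$. So $b$ lies in the image of a $B$-definable function on a
subset of $\Mm^n$. This image has non-empty interior, and NSFF gives
$m\le n$.

It follows that $\dim f(X)\le\dim X$ for definable $f$. Taking $f$ to be
a coordinate projection gives $d_t(X)\le\dim X$. For the reverse
inequality, project onto a basis of a point of $X$ of maximal dimension.
Finally, $\pi_S(\overline X)\subseteq\overline{\pi_S(X)}$, so
$d_t(\overline X)=d_t(X)$ by Fact~\ref{dimfacts}(1). Hence
$\dim\partial X\le\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Suppose $X$ is $A$-definable and $a\in X$ has a basis $a_S$ over $A$ with
$|S|\ge k$. By Lemma~\ref{sections}(1) and Remark~\ref{open}, the map
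$\pi_S|_X$ has a definable section on a box around $a_S$. Restrict the
section to a $k$-dimensional slice of the box. The converse follows from
Fact~\ref{dimfacts}.
\end{proof}

\begin{corollary}\label{groups}
The canonical group topology on a definable abelian group $G$ is
Hausdorff.
\end{corollary}
\begin{proof}
Otherwise there is $g\ne0$ such that every open set is invariant under
translation by $g$. Let $A$ contain $g$ and define $G$. Take $b\in G$
with $\dim(b/A)=\dim G$. Apply Proposition~\ref{sp2} to a basis of $b$
and a coordinate in which $b$ and $b+g$ differ. This gives
$B\supseteq A$ with $\dim(b/B)=\dim G$, and a $B$-definable
$W\subseteq G$ containing $b$ but not $b+g$. The set
$\{x\in W:x+g\notin W\}$ contains $b$, so it has dimension $\dim G$ and
therefore has non-empty interior. But it is disjoint from its translate
by $g$.
\end{proof}

\subsection{Frontier rank}
The following lemma takes the place of generic continuity.

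\begin{lemma}\label{graph}
Let $D\subseteq\Mm^n$ be $A$-definable, and suppose $\pi_S|_D$ has finite
fibers. If $a\in\partial D$, then $a_S$ is not independent over $A$.
\end{lemma}
\begin{proof}
Suppose that $a_S$ is independent over $A$. Let $b$ be one of the
finitely many points of $D$ with $b_S=a_S$. We first show that $A$ can be
enlarged, keeping $a_S$ independent, so that some $A$-definable
neighborhood of $a$ omits $b$.

Choose $i$ with $a_i\ne b_i$. Since $b_i\in\acl(Aa_S)$,
Proposition~\ref{sp2} lets us assume $a_i\not\equiv_A b_i$. If
$a_i\notin\acl(A)$, then an $A$-definable set containing $a_i$ but not
$b_i$ is a neighborhood of $a_i$, and we are done. Otherwise add $a_i$ to
$A$. Take a grid $G$ of realizations of $\tp(a_S/A)$, and for each
$x\in G$ choose $y_x$ with $xy_x\equiv_A a_Sb_i$. No $y_x$ equals $a_i$,
so some basic neighborhood of $a_i$ omits all the $y_x$. By
Lemma~\ref{move} there is $t$ such that $a_i\in O_t$, $b_i\notin O_t$,
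and $a_S$ is independent over $At$. Add $t$ to $A$.

Repeating this for each $b$, we obtain an $A$-definable neighborhood $W$
of $a$ with $a_S\notin\pi_S(D\cap W)$. By Remark~\ref{open}, some
neighborhood $W'$ of $a_S$ misses $\pi_S(D\cap W)$. Then
$W\cap\pi_S^{-1}(W')$ is a neighborhood of $a$ disjoint from $D$. This
contradicts $a\in\overline D$.
\end{proof}

For $a\in\Mm^n$, let
\[
I(a/A)=\{S\subseteq\{1,\ldots,n\}:a_S\text{ is independent over }A\}.
\]

\begin{proposition}\label{profile}
Let $X$ be $A$-definable and $a\in\partial X$. There is $b\in X$ such
that $I(a/A)\subseteq I(b/A)$, and $S\notin I(a/A)$ whenever $b_S$ is a
basis of $b$ over $A$. In particular, $I(a/A)\subsetneq I(b/A)$.
\end{proposition}
\begin{proof}
Extend $X$ and the basic neighborhoods of $a$ to a complete type over
$\Mm$, and let $b$ realize its restriction to $A$. By saturation, every
neighborhood of $a$ contains a realization of $\tp(b/A)$. If
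$S\in I(a/A)$, then $\tp(a_S/A)$ is open, so $b_S\equiv_A a_S$ and
$S\in I(b/A)$.

If $b_S$ is a basis of $b$, there is an $A$-definable $D$ with
$b\in D\subseteq X$ on which $\pi_S$ has finite fibers. Then
$a\in\partial D$, so $S\notin I(a/A)$ by Lemma~\ref{graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(3)--(5)]
Let $Y_0,\ldots,Y_r\subseteq\Mm^n$ be non-empty $A$-definable sets with
$Y_{i+1}\subseteq\partial Y_i$. Starting from any $a_r\in Y_r$,
Proposition~\ref{profile} gives points $a_i\in Y_i$ with
\[
\{\varnothing\}\subseteq I(a_r/A)\subsetneq\cdots\subsetneq I(a_0/A).
\]
The last set has at most $2^n$ elements, so $r\le2^n-1$. This proves (3).

In particular, the $2^n$-fold iterated frontier of $X$ is empty. Since
$X=\overline X\setminus\partial X$, induction shows that $X$ is a Boolean
combination of closed definable sets. In any topological space, a Boolean
combination of closed sets has nowhere dense boundary. So a dense
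definable subset of $X$ has dense relative interior, and (4) follows.

For (5), take $a\in\partial X$ and $b\in X$ as in
Proposition~\ref{profile}, and let $a_S$ be a basis of $a$. Then $b_S$ is
independent but is not a basis of $b$. Under exchange, this means that
$\dim(b/A)>|S|=\dim(a/A)$.
\end{proof}

\section{The canonical topology}\label{sec:can}
In this section, \textbf{assume that $T$ has the exchange property}. Then
$\dim$ is the rank of the pregeometry $\acl$. We write $A\perp_C B$ for
independence in this pregeometry, omitting $C$ when it is empty, and we
use symmetry, transitivity, and extension freely. An element is
\emph{generic} if it lies outside $\acl(\varnothing)$.

\subsection{Free neighborhoods}
\begin{definition}
Let $a$ be generic. Write $\Ff_a$ for the family of sets $X\subseteq\Mm$
such that $a\in Y\subseteq X$ for some $Y$ definable over a set $A$ with
$a\notin\acl(A)$.
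\end{definition}
We will show that $\Ff_a$ is the neighborhood filter of $a$ in a
definable topology.

\begin{lemma}\label{weight}
Let $U$ be a neighborhood of an element $e$, and let $C$ be small. There
is $t$ with $e\in O_t\subseteq U$ and $t\perp_e C$. The same holds for
any $0$-definable basis of any topology on $\Mm$.
\end{lemma}
\begin{proof}
We may assume that $U$ is $C$-definable. Take conjugates $(C_i,U_i)$ of
$(C,U)$ over $e$, for $0\le i\le\ell$, such that $C_i\perp_e C_{<i}$.
Choose $t$ with $e\in O_t\subseteq\bigcap_iU_i$. The $\ell+2$ numbers
$\dim(t/eC_{<i})$, for $0\le i\le\ell+1$, are non-increasing and lie
between $0$ and $\ell$. So $t\perp_{eC_{<i}}C_i$ for some $i$, and
transitivity gives $t\perp_e C_i$. Now move $C_i$ back to $C$ by an
automorphism fixing $e$.
\end{proof}

The parameter $t$ in Lemma~\ref{weight} may determine $e$. For sets in
$\Ff_a$ this can be avoided.

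\begin{lemma}\label{free}
If $X\in\Ff_a$ and $C$ is small, there is $t$ with
$a\in O_t\subseteq X$ and $t\perp aC$.
\end{lemma}
\begin{proof}
We may assume that $X$ is $A$-definable, where $a\notin\acl(A)$. Let
$P\subseteq X$ be the open set of realizations of $\tp(a/A)$. By
Lemma~\ref{weight} there is $t$ with $a\in O_t\subseteq P$ and
$t\perp_a A$. Since $a\perp A$, we get $t\perp A$.

Choose $a'\in O_t\setminus\acl(At)$. Then $t\perp Aa'$. As $a'\in P$,
some automorphism over $A$ sends $a'$ to $a$. It sends $t$ to a tuple
$t'$ with $a\in O_{t'}\subseteq X$ and $t'\perp Aa$. Finally, replace
$t'$ by a conjugate over $Aa$ which is independent from $C$ over $Aa$.
\end{proof}

Say that two families of sets are \emph{apart} if some member of the
first is disjoint from some member of the second.

\begin{lemma}\label{filter}
Let $a$ be generic.
\begin{enumerate}
\item $\Ff_a$ is a filter.
\item If $b\ne a$ is generic, then $\Ff_a$ and $\Ff_b$ are apart.
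\item If $e\in\acl(\varnothing)$, then $\Ff_a$ is apart from the family
  of $\tau$-neighborhoods of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $X,X'\in\Ff_a$, take $a\in O_t\subseteq X$ with $t\perp a$, and
then $a\in O_{t'}\subseteq X'$ with $t'\perp at$. Then
$a\notin\acl(tt')$, so $O_t\cap O_{t'}\in\Ff_a$.

(2) By Proposition~\ref{exsp} and Lemma~\ref{sp1}, some $X\in\Ff_a$ omits
$b$. Take $a\in O_t\subseteq X$ with $t\perp ab$. Then $O_t\in\Ff_a$ and
$\Mm\setminus O_t\in\Ff_b$.

(3) Lemma~\ref{weight} gives $t$ with $e\in O_t$, $a\notin O_t$, and
$t\perp_e a$. As $e$ is algebraic, $t\perp a$. So
$\Mm\setminus O_t\in\Ff_a$.
\end{proof}

\subsection{Definability}
\begin{lemma}\label{definable}
There is a $0$-definable family $\{O_t^*\}$, with $O_t^*$ a cofinite
subset of $O_t$, such that for every generic $a$ the family
$\Gg_a:=\{O_t^*:a\in O_t^*\}$ is a basis for the filter $\Ff_a$.
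\end{lemma}
\begin{proof}
By Lemma~\ref{free}, the condition ``$a$ is generic and $O_t\in\Ff_a$''
is equivalent to
\[
\text{there is $s$ with $a\in O_s\subseteq O_t$ and $a\notin\acl(s)$.}
\]
This is a projection of a type-definable set, so it is given by a partial
type $\Sigma(a,t)$ over $\varnothing$. For each non-empty $0$-definable
set $Y$ of indices, let $\theta_Y(a,t)$ be the condition
\[
\dim\{s\in Y:a\in O_s\subseteq O_t\}=\dim Y.
\]
It is $0$-definable by Fact~\ref{dimfacts}(4), and it implies $a\in O_t$.

If $\Sigma(a,t)$ holds, Lemma~\ref{free} gives $s\perp at$ with
$a\in O_s\subseteq O_t$. Choosing a $0$-definable $Y\ni s$ with
$\dim Y=\dim(s/\varnothing)$, we see that $\theta_Y(a,t)$ holds.
Conversely, suppose that $a$ is generic and $\theta_Y(a,t)$ holds. There
is $s\in Y$ with $a\in O_s\subseteq O_t$ and $\dim(s/at)=\dim Y$. Then
$s\perp a$, so $\Sigma(a,t)$ holds. By compactness, $\Sigma$ implies a
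finite disjunction $\theta$ of formulas $\theta_Y$. Put
$O_t^*=\theta(\Mm,t)\subseteq O_t$. For generic $a$ we now have
\[
a\in O_t^*\iff O_t\in\Ff_a.
\]

Every point of $O_t\setminus\acl(t)$ lies in $O_t^*$. So the definable
set $O_t\setminus O_t^*$ is small, hence finite. By Lemma~\ref{free},
every member of $\Ff_a$ contains a member of $\Gg_a$.

It remains to show that $\Gg_a\subseteq\Ff_a$. If $a\in O_t^*$, choose
$s$ with $a\in O_s\subseteq O_t$ and $a\notin\acl(s)$. Every point of
$O_s\setminus\acl(s)$ lies in $O_t^*$. So $O_s\cap O_t^*$ is obtained
from $O_s$ by deleting finitely many points of $\acl(s)$, and is
definable over $\acl(s)$. Hence $O_t^*\in\Ff_a$.
\end{proof}

\begin{proposition}\label{taustar}
There is a $0$-definable t-minimal topology $\tau^*\subseteq\tau$ whose
neighborhood filter at each generic $a$ is $\Ff_a$.
\end{proposition}
\begin{proof}
Define $\Gg_a$ as in Lemma~\ref{definable} for every $a\in\Mm$. Its
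members are $\tau$-open. By Lemmas~\ref{filter} and \ref{definable} and
compactness, there is a finite $0$-definable set $E_0$ such that, for
distinct $a,b\notin E_0$, the family $\Gg_a$ is non-empty, downward
directed, and apart from $\Gg_b$.

Let $E$ consist of $E_0$ and all $a$ such that $\Gg_a$ is not apart from
the $\tau$-neighborhoods of some point of $E_0$. The set $E$ is
$0$-definable. It has no generic points by Lemma~\ref{filter}(3), so it
is finite. Let $\Nn_a$ be the filter generated by $\Gg_a$ if $a\notin E$,
and the filter of $\tau$-neighborhoods of $a$ if $a\in E$.

These filters are pairwise apart. For two points of $E$, use that $\tau$
is Hausdorff. For $a\notin E$ and $b\in E_0$, use the definition of $E$.
For $a\notin E$ and $b\notin E_0$, use that $\Gg_b\subseteq\Nn_b$.

Consider the $0$-definable family consisting of the sets $O_t^*$, and the
sets $O_t^*\cup\{e\}$ with $e\in E\cap O_t$. Each member is $\tau$-open
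and belongs to $\Nn_a$ for each of its points $a$. Each set in $\Nn_a$
contains a member which contains $a$. So the family is a basis for a
Hausdorff topology $\tau^*\subseteq\tau$ with neighborhood filters
$\Nn_a$. Its members are infinite, and every infinite definable subset of
$\Mm$ contains some $O_t^*$. Thus $\tau^*$ is t-minimal.
\end{proof}

\subsection{Generic continuity and cell decomposition}
\begin{proof}[Proof of Theorem~\ref{thmA}]
Topological terms refer to $\tau^*$.

(1) Let $U$ be a neighborhood of $a\in\Mm^n$, and let $A$ be small. We
may assume that $U=U_1\times\cdots\times U_n$. Choose successively a
$t_i$-definable neighborhood of $a_i$ inside $U_i$, with
$t_i\perp Aat_{<i}$. This is possible by Lemma~\ref{free} if $a_i$ is
generic, and by Lemma~\ref{weight} applied to $\tau^*$ if $a_i$ is
algebraic. Then $t=t_1\cdots t_n$ satisfies $t\perp Aa$, which proves
INP.

Niceness now follows as in \cite{CH}. Let $f$ be an $A$-definable
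correspondence on an open subset of $\Mm^n$, and let $a$ be a point of
its domain independent over $A$. Let $b=(b^1,\ldots,b^k)$ enumerate
$f(a)$, and let $V_j$ be a neighborhood of $b^j$. By INP, there is an
$At$-definable neighborhood $W\subseteq\Mm^n\times\prod_jV_j$ of $(a,b)$
with $\dim(ab/At)=n$. Then $a$ is independent over $At$. The set of $x$
such that $(x,y)\in W$ for some enumeration $y$ of $f(x)$ is
$At$-definable and contains $a$. By Remark~\ref{open} it is a
neighborhood of $a$. So $f$ is continuous at $a$, and its set of
discontinuities has dimension less than $n$.

(2) Let $f$ be a definable correspondence on $X$. We use induction on
$k=\dim X$. By Fact~\ref{dimfacts}(5) and compactness, we may partition
$X$ and assume that it is the graph of a correspondence $g$ on a set
$Z\subseteq\Mm^k$. Define another correspondence on $Z$ by
\[
h(x)=\{(y,z):y\in g(x),\ z\in f(x,y)\}.
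\]
By (1) and Fact~\ref{dimfacts}(1), there is a definable open
$U\subseteq Z$ with $\dim(Z\setminus U)<k$ on which $g$ and $h$ are
continuous. The part of $X$ over $Z\setminus U$ is handled by induction.

The part over $U$ is empty or a cell, and $f$ is continuous on it. To see
this, take a point $(x,y)$ of the cell and a small neighborhood $V$ of
$y$. For $x'$ near $x$, the set $g(x')$ has exactly one point $y'$ in
$V$. By continuity of $h$, the set $f(x',y')$ then meets any prescribed
neighborhoods of the points of $f(x,y)$, once $x'$ is close enough to
$x$.

(3) Let $\sigma$ be definable over $A$, and let $a\notin\acl(A)$. By
Lemma~\ref{free}, each member of $\Ff_a$ contains a set $O_t\ni a$ with
$a\notin\acl(At)$. This is a $\sigma$-neighborhood of $a$, by
Remark~\ref{open} applied to $\sigma$. If $\sigma$ has INP, then
conversely each $\sigma$-neighborhood of $a$ lies in $\Ff_a$. In both
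statements the set of exceptional points is definable and contained in
$\acl(A)$, so it is finite.
\end{proof}

\section{Counterexamples}\label{sec:cx}

\subsection{A double cover with no local sections}\label{sec:cover}
We prove Theorem~\ref{thmD}. The idea is to take a double cover $V\to K$
of a valued vector space and to color the radii around each $a\in K$ by
the two points above $a$. Each of the two points is approached along the
radii of its own color, so the topology is Hausdorff. However, only the
germ of the coloring is canonical, and choosing a representative of the
germ requires a parameter which determines $a$.

Fix $r\ge2$. Let $\Kk$ be the class of finite structures with sorts
$V,K,\Gamma,U,P$ and the following data.
\begin{itemize}
\item $V$ is an $\mathbb F_2$-vector space with a distinguished $e\ne0$,
  and $\pi:V\to K$ is the quotient by $\{0,e\}$.
\item $\Gamma$ is a linear order, and $v:K\to\Gamma\cup\{+\infty\}$ is a
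  valuation: $v(a+b)\ge\min(v(a),v(b))$, and $v(a)=+\infty$ exactly when
  $a=0$.
\item There are maps $g:U\to K$ and $h:P\to K^r$. Each fiber of $g$ or
  $h$ carries an ultrametric $w$ with values in
  $\Gamma\cup\{-\infty\}$. That is, $w$ is symmetric,
  $w(x,z)\le\max(w(x,y),w(y,z))$, and $w(x,y)=-\infty$ exactly when
  $x=y$.
\item There are two \emph{colorings} $\chi_1,\chi_2:U\times\Gamma\to V$
  with $\pi(\chi_i(u,\gamma))=g(u)$. They satisfy
  $\chi_i(u,\gamma)=\chi_i(u',\gamma)$ whenever $g(u)=g(u')$ and
  $w(u,u')<\gamma$.
\end{itemize}
The sorts $\Gamma,U,P$ may be empty.

\begin{lemma}
$\Kk$ has the amalgamation and joint embedding properties.
\end{lemma}
\begin{proof}
The structure with $V=\{0,e\}$ and $\Gamma,U,P$ empty embeds in every
member, so it suffices to amalgamate $B,C\in\Kk$ over $A=B\cap C\in\Kk$.
Extend the orders on $\Gamma_B$ and $\Gamma_C$ to a linear order on their
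union, and add a new greatest element $\top$. Let
$V=V_B\oplus_{V_A}V_C$, so that $K=K_B\oplus_{K_A}K_C$. The formula
\[
v(x)=\max\{\min(v(b),v(c)):x=b+c,\ b\in K_B,\ c\in K_C\}
\]
defines a valuation extending the two given ones.

Let $U=U_B\cup U_C$ and $P=P_B\cup P_C$. For $x\in B\setminus A$ and
$y\in C\setminus A$ in the same fiber, let $w(x,y)$ be the minimum of
$\max(w(x,z),w(z,y))$ over the points $z\in A$ of that fiber. Let
$w(x,y)=\top$ if there are no such points. This is the usual free amalgam
of ultrametric spaces.

For each $\gamma$, we must choose $\chi_i(-,\gamma)$ constant on the
classes of the equivalence relation ``$g(u)=g(u')$ and
$w(u,u')<\gamma$''. If $\gamma\notin\Gamma_A$, then at most one of $B,C$
prescribes values, so there is no conflict. If $\gamma\in\Gamma_A$, a
class meeting both $U_B$ and $U_C$ meets $U_A$, so again there is no
conflict. Color the remaining classes arbitrarily in the appropriate
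fibers of $\pi$.
\end{proof}

Fra\"{\i}ss\'e's construction gives a countable structure $F$, the union
of a chain of members of $\Kk$. Call a finite substructure \emph{closed}
if it belongs to $\Kk$. Then isomorphisms between closed sets extend to
automorphisms of $F$, and any extension in $\Kk$ of a closed set embeds
in $F$ over that set.

Each finite set $Z$ lies in a least closed set $\langle Z\rangle$. Its
$V$-part is spanned by $e$, by $Z\cap V$, and by the fibers of $\pi$ over
the elements of $K$ that occur in $Z$ or in the $g$- and $h$-values of
$Z$. One then adds the values of $\pi$, $v$, and $w$; no points of $U$ or
$P$ are added. The size of $\langle Z\rangle$ is bounded in terms of
$|Z|$, so $F$ is $\aleph_0$-categorical.

By the extension property, $\Gamma$ has no endpoints, $v$ is onto, the
fibers of $g$ and $h$ are non-empty, and all $w$-balls are infinite.
Adding a new greatest element to the $\Gamma$-part of a closed set also
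shows:
\begin{quote}
($\dagger$) If $u\in U$, $\gamma\in\Gamma$, and
$m_1,m_2\in\pi^{-1}(g(u))$, there is $\delta>\gamma$ with
$\chi_1(u,\delta)=m_1$ and $\chi_2(u,\delta)=m_2$.
\end{quote}

Let $V_1,V_2$ be two copies of $V$. Let $N=V_1\sqcup V_2\sqcup U\sqcup P$,
equipped with all the relations $0$-definable in $F$, and let $T$ be the
theory of $N$. Topologize $U$ and $P$ by the open $w$-balls in the
fibers. On $V_i$, take as basic neighborhoods of $m$ the sets
\[
O_i(m,u,\gamma)=\{m\}\cup\{m':\gamma<v(\pi m'-\pi m)<+\infty
\text{ and }\chi_i(u,v(\pi m'-\pi m))=m\},
\]
where $g(u)=\pi m$ and $\gamma\in\Gamma$.

For fixed $m$ these sets are downward directed, because
$O_i(m,u,\gamma)=O_i(m,u',\gamma)$ once $\gamma\ge w(u,u')$. If
$m'\in O_i(m,u,\gamma)$ and $m'\neq m$, then $O_i(m,u,\gamma)$ contains
every $O_i(m',u',\delta)$ with $\delta=v(\pi m'-\pi m)$. So we have a
definable basis for a topology on $N$. Points in different fibers of
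$\pi$ are separated using $v$, and $O_i(m,u,\gamma)$ is disjoint from
$O_i(m+e,u,\gamma)$. Thus the topology is Hausdorff. By ($\dagger$) it
has no isolated points.

\begin{lemma}\label{conj}
Let $A$ be closed, and let $z\in(V\cup U\cup P)\setminus A$.
\begin{enumerate}
\item If $z\in V$, there is $\gamma$ such that every $z'\in V$ with
  $v(\pi z'-\pi z)>\gamma$ is conjugate to $z$ over $A$. In particular,
  $z+e$ is conjugate to $z$ over $A$.
\item If $z\in U\cup P$, all points of some $w$-ball around $z$ are
  conjugate to $z$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A'=\langle Az\rangle$.

(1) Note that $\pi z\notin K_A$. Take $\gamma\ge\max\Gamma_{A'}$. Then
$v(\pi z'+b)=v(\pi z+b)$ for all $b\in K_A$. On $A'$, the maps
$g,h,\chi_1,\chi_2$ take their values in $A$. So the linear map fixing
$V_A$ and sending $z$ to $z'$, together with the identity on
$\Gamma_{A'}\cup U_A\cup P_A$, gives an isomorphism from $A'$ onto a
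closed set. It extends to an automorphism of $F$.

(2) Take $\gamma$ below all of $\Gamma_{A'}$, and let $w(z,z')<\gamma$.
Then $w(z',x)=w(z,x)$ for every other $x\in A'$ in the same fiber. If
$z\in U$, then also $\chi_i(z',\delta)=\chi_i(z,\delta)$ for all
$\delta\in\Gamma_{A'}$. So replacing $z$ by $z'$ gives an isomorphism of
closed sets which fixes $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We identify $V_1$ and $V_2$ with $V$ when the topology is irrelevant. By
Lemma~\ref{conj}, a $Z$-definable subset of $N$ has its boundary inside
$\langle Z\rangle$. This bound is uniform in the parameters, so $T$ is
t-minimal. The lemma also shows that $\acl(Z)=N\cap\langle Z\rangle$.

(1) If $X\subseteq V_1$ is $Z$-definable, then $X$ and $X+e$ agree
outside $\langle Z\rangle$. By uniformity, in the monster model too, no
infinite definable $X\subseteq V_1$ is disjoint from $X+e$. Now fix any
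t-minimal topology. If $x\mapsto x+e$ were continuous at an interior
point of $V_1$, a small basic neighborhood of that point would be such an
$X$. So the topology is not nice. For the same reason, the graph of this
map contains no infinite cell, and cell decomposition fails.

(2) Let
\[
D=\{(p,m_1,\ldots,m_r)\in P\times V_1^r:h(p)=(\pi m_1,\ldots,\pi m_r)\}.
\]
The projection $D\to P$ is finite-to-one and onto, so $\dim D=1$. The
projection $D\to V_1^r$ is onto, so $d_t(D)\ge r$.

NSFF is a first-order scheme, so we may check it in the saturated model
$N$. It suffices to show that if $a\in N^n$, and $b\in N^k$ is
independent over a finite set $Z$ and lies in $\dcl(Za)$, then $k\le n$.
Let $n_V,n_U,n_P$ count the coordinates of $a$ in $V,U,P$, and define
$k_V,k_U,k_P$ likewise for $b$. Put $A=\langle Z\rangle$ and
$A'=\langle Za\rangle$. The coordinates of $b$ in $U\cup P$ are distinct
points of $A'\setminus A$, so they are coordinates of $a$. In particular
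$k_P\le n_P$.

Let $L$ be the span of $V_A$, the $V$-coordinates of $a$, and the fibers
$\pi^{-1}(g(u))$ for the $U$-coordinates $u$ of $a$. If
$m\in V_{A'}\setminus L$, choose a linear form $\lambda$ on $V_{A'}$
which vanishes on $L$ and has $\lambda(m)=1$. The colorings on $A'$ take
their values in $L$. So $x\mapsto x+\lambda(x)e$, with the identity on
the other sorts, is an automorphism of $A'$. It fixes $Za$ and moves $m$.
Therefore the $V$-coordinates of $b$ lie in $L$.

Let $L'\subseteq L$ be the span of $V_A$ and the fibers $\pi^{-1}(g(u))$
for the $U$-coordinates $u$ of $b$. As $b$ is independent over $Z$, its
$V$-coordinates are linearly independent modulo $L'$. Hence
\[
k_V\le\dim_{\mathbb F_2}(L/L')\le n_V+n_U-k_U,
\]
and $k\le n$.

(3) In $V_1\times V_2$, let $X=\{(m,m):m\in V\}$ and
$Y=\{(m,m+e):m\in V\}$. These sets are disjoint. Any neighborhood of a
point $(m_1,m_2)\in X\cup Y$ contains a set
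$O_1(m_1,u,\gamma)\times O_2(m_2,u,\gamma)$. Take $\delta$ as in
($\dagger$), and $b\in K$ with $v(b-g(u))=\delta$. Then the neighborhood
contains $\pi^{-1}(b)\times\pi^{-1}(b)$, which meets both $X$ and $Y$.

(4) The subgroups $\{m\in V:v(\pi m)>\gamma\}$ define a definable group
topology on $V$. Its non-empty open sets are infinite. By
Lemma~\ref{conj}(1), every infinite definable subset of $V$ has non-empty
interior, and by uniformity this persists in the monster model. So this
is the canonical group topology. Every neighborhood of $0$ contains $e$.
\end{proof}

\subsection{Long chains of frontiers}\label{sec:sharp}
We prove Theorem~\ref{thmC}. Let $K_n=\Qq((t_n))$. For
$k=n-1,\ldots,1$, let $L_k$ be the extension of $K_{k+1}$ of degree
$n-k+1$ obtained by adjoining a root of $t_{k+1}$, and let
$K_k=L_k((t_k))$. Identify $L_k$ with $K_{k+1}^{n-k+1}$ using a basis.
Consider the structure with sorts $K_1,\ldots,K_n$, each with its field
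operations, its valuation ring, and the constant $t_k$, together with the
leading coefficient maps $\ac_k:K_k\to L_k$ for $k<n$, where
$\ac_k(0)=0$.

We use Pas's theorem \cite[Theorem~4.1]{Pas}: a henselian valued field of
residue characteristic $0$ with an angular component eliminates field
quantifiers. This remains true when the residue field is enriched by
arbitrary extra sorts and structure \cite[Appendix~A]{Rideau}. It has two
consequences for $K_k$. First, adjoining $K_k$ creates no new definable
sets in the sorts $K_{k+1},\ldots,K_n$. Second, membership in a definable
subset of $K_k$ is locally constant away from the roots of finitely many
non-zero polynomials. By downward induction on $k$, every sort is
t-minimal in its valuation topology, which comes from a definable
uniformity. By \cite[Proposition~5.3]{J}, the disjoint union of the sorts
is a one-sorted visceral structure in which each sort is clopen.

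Let $H_k=K_{k+1}\times\cdots\times K_n$, with $H_n=\{0\}$. Following
$\ac_j$ by a coordinate projection gives a definable surjection
$K_j\to K_{j+1}$. So there is a definable surjection
$K_{k+1}^{n-k}\to H_k$, and hence, forgetting one coordinate, a definable
surjection $L_k^\times\to H_k$. Composing with $\ac_k$, we obtain a
definable map
\[
\lambda_k:K_k^\times\to H_k
\]
each of whose fibers accumulates at $0$. Let $\lambda_n$ be the trivial
map.

We claim that $H_k$ contains a chain of $2^{n-k}$ non-empty definable
sets, each contained in the frontier of the previous one. This is clear
for $k=n$. Given such a chain $Z_0,\ldots,Z_s$ in $H_k$ with $k\ge1$,
define subsets of $H_{k-1}=K_k\times H_k$ by
\[
Z_i'=\{(x,\lambda_k(x)+z):x\ne0,\ z\in Z_i\}.
\]
Fixing $x$ shows that $Z_{i+1}'\subseteq\partial Z_i'$. Since every fiber
of $\lambda_k$ accumulates at $0$, we have
$\{0\}\times H_k\subseteq\partial Z_s'$. Therefore
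\[
Z_0',\ldots,Z_s',\ \{0\}\times Z_0,\ldots,\{0\}\times Z_s
\]
is a chain of twice the length. Taking $k=0$ gives
$d(\Mm^n)\ge2^n-1$, and Theorem~\ref{thmB}(3) gives equality. \qed

\subsection{Dense meet-trees}\label{sec:tree}
Our last example shows that NIP cannot replace exchange in
Theorem~\ref{thmA}(1). Let $T$ be the theory of dense meet-trees, the
model completion of the theory of meet-trees in the language
$\{\le,\wedge\}$. It has quantifier elimination and NIP
\cite[\S2.3.1]{Simon}, and $\acl(A)$ is the closure of $A$ under meets.

\begin{proposition}
$T$ is t-minimal, but no t-minimal topology has INP.
\end{proposition}
\begin{proof}
The intervals $(b,a]$ with $b<a$ are a basis for a Hausdorff topology
without isolated points. Near any point, a term $x\wedge c$ is either
constant or equal to $x$. The truth values of $x\le c$ and $c\le x$ are
locally constant away from $c$. By quantifier elimination, definable
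subsets of $\Mm$ have finite boundary.

Now let $\sigma$ be any t-minimal topology, definable over $A$. Choose
$a$ not below or equal to any element of $A$, and choose $c,c'>a$ with
$c\wedge c'=a$. Then $a$ lies in neither $\acl(Ac)$ nor $\acl(Ac')$. By
Remark~\ref{open}, the sets $\{x:x\le c\}$ and $\{x:x\le c'\}$ are
$\sigma$-neighborhoods of $a$. So is their intersection
$\{x:x\le a\}$. Every smaller definable neighborhood has $a$ as its
greatest element, so its parameters define $a$. Thus INP fails.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AG}
P.~And\'ujar Guerrero.
\newblock NTP$_2$ topological structures.
\newblock arXiv:2604.24522, 2026.

\bibitem{CH}
B.~Castle and A.~Hasson.
\newblock Topologically 1-based t-minimal structures.
\newblock With an appendix by W.~Johnson. arXiv:2508.18558, 2025.

\bibitem{DG}
A.~Dolich and J.~Goodrick.
\newblock Tame topology over definable uniform structures.
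\newblock {\em Notre Dame J. Form. Log.}, 63, 2022.

\bibitem{J}
W.~Johnson.
\newblock Visceral theories without assumptions.
\newblock arXiv:2404.11453, 2024.

\bibitem{J2}
W.~Johnson.
\newblock Definable groups and fields in t-minimal theories.
\newblock arXiv:2605.06986, 2026.

\bibitem{mathews}
L.~Mathews.
\newblock Cell decomposition and dimension functions in first-order
topological structures.
\newblock {\em Proc. London Math. Soc.}, 70, 1995.

\bibitem{Pas}
J.~Pas.
\newblock Uniform $p$-adic cell decomposition and local zeta functions.
\newblock {\em J. Reine Angew. Math.}, 399, 1989.

\bibitem{Rideau}
S.~Rideau.
\newblock Some properties of analytic difference valued fields.
\newblock {\em J. Inst. Math. Jussieu}, 16, 2017.

\bibitem{Simon}
P.~Simon.
\newblock {\em A Guide to NIP Theories}.
\newblock Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SW}
P.~Simon and E.~Walsberg.
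\newblock Tame topology over dp-minimal structures.
\newblock {\em Notre Dame J. Form. Log.}, 60, 2019.

\end{thebibliography}
\end{document}
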